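\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\dist}[1]{\mathcal{D}(#1)}
\newcommand{\sdist}[1]{\mathcal{D}_{\rm sub}(#1)}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pd}[1]{\overline{#1}}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\Op}[1]{[\![#1]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\CR}{\mathrel{\mathcal{R}}}
\newcommand{\lift}[1]{\mathrel{{#1}^{\dagger}}}
\newcommand{\ar}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\dar}{\Longrightarrow}
\newcommand{\war}[1]{\stackrel{\hat{#1}}{\Longrightarrow}}
\newcommand{\fs}{\mathrel{\lhd_{\it S}}}
\newcommand{\fls}{\mathrel{\lhd_{\it FS}}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\rf}{\mathbf{ref}}
\newcommand{\dv}{\mathbf{div}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
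\newcommand{\nil}{\mathsf{nil}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\LPS}{\mathcal{L}_{\rm PS}}
\newcommand{\LPSmu}{\mathcal{L}^{\mu}_{\rm PS}}

\begin{document}

\title{Characterising Divergent Probabilistic Processes by Finite Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Characterising Divergent Probabilistic Processes}
\institute{}
\maketitle

\begin{abstract}
We study characteristic formulae for processes that combine
nondeterminism with probability. Deng and van Glabbeek constructed such
formulae in a probabilistic mu-calculus, for six (bi)simulation
relations on finite-state systems without divergence. We show that every
finitary process, divergent or not, has a characteristic equation system
of linear size for each of these relations, and that the system is
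correct against arbitrary, possibly infinite-state, processes. The same
holds for the inverses of strong and weak probabilistic similarity. For
the inverses of forward and failure similarity we prove that finite
characteristic formulae need not exist. We also show that these two
relations are undecidable, and we confirm a conjecture of Deng and van
Glabbeek by showing that finite formulae of the Parma--Segala logic
cannot characterise them, even with fixpoints.
\end{abstract}

\section{Introduction}

A concurrent system is often verified by comparing it with a
specification, using a behavioural equivalence or preorder. The
specification is typically small. The implementation may be very large,
and either of them may contain cycles of internal actions. In randomised
systems such cycles are especially common, since retrying until a coin
toss succeeds is one of the main uses of randomisation.

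Bisimulation for probabilistic processes goes back to \cite{LS91}. For
processes that are also nondeterministic, the standard relations include
strong and weak probabilistic (bi)similarity \cite{SL94,Seg95}, forward
similarity \cite{Seg95} and failure similarity \cite{DGHM08}. The last
two capture may and must testing of finitary processes, also in the
presence of divergence \cite{DGHM09}. Modal logics that characterise
relations of this kind are given in
\cite{PS07,DGHM09,HPSWZ11,DH13,CR15}.

A \emph{characteristic formula} \cite{SI94} achieves more than a modal
characterisation: it is a single formula that holds of exactly the
processes related to a given one. Deng and van Glabbeek \cite{DG10}
introduced a mu-calculus over distributions, pMu, and obtained
characteristic formulae for all six relations above. They assume that
the whole transition system is finite-state and, for the weak relations,
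free of divergence. Their formula for weak bisimilarity contains an
infinite disjunction over weak transitions. They note that it can be
replaced by a finite convex combination, but the number of generators
can be exponential. Sack and Zhang \cite{SZ12}, building on
\cite{AIS09}, later derived characteristic systems for strong and weak
relations by a uniform method, in logics with infinitary connectives. To
our knowledge, no system of polynomial size was known for weak
probabilistic bisimilarity, with or without divergence.

In this paper we allow divergence, and we ask only that the
specification $P$ be finitary. Our main result (Theorem~\ref{t:main})
gives, for each of the six relations, a characteristic equation system
of size
\[O(|\Act_\tau|\cdot\|P\|),\]
where $\|P\|$ is the size of $P$. The system uses greatest fixpoints
only, and it is correct against every implementation. The theorem also
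covers the inverses of strong and weak probabilistic similarity, which
describe the processes \emph{simulated by} the specification.

The difficult cases are weak bisimilarity and inverse weak similarity.
There the formula has to describe all weak transitions of $P$, including
those that are completed only in the limit. We describe them by
auxiliary equations, one for each action and each maximal end component
of the internal transitions. Collapsing end components is a standard
technique for Markov decision processes \cite{dA97}; here it forces the
greatest solution of the equations to be the intended one. In the other
six cases the systems of \cite{DG10} need only small changes.

The list of eight relations cannot be completed to ten. We exhibit an
eight-state specification that has no finite characteristic formula for
the inverse of forward or of failure similarity
(Theorem~\ref{t:noformula}). Moreover, both relations are
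$\mathrm{\Pi}^0_1$-complete on finitary systems (Theorem~\ref{t:undec}).
So for these two, characteristic formulae cannot supply the decision
procedures that \cite{DG10} proposed to look for.

Finally, it is conjectured in \cite{DG10} that the modalities $\dia{a}$
and $\bigoplus$ of pMu are not expressible in the logic of Parma and
Segala \cite{PS07}, and that such a logic cannot characterise forward or
failure simulation. We prove the first part for both finite and
countable formulae (Theorem~\ref{t:express}), and the second for finite
formulae with arbitrary fixpoints (Theorem~\ref{t:conj}).

Section~\ref{s:plts} defines the behavioural relations and
Section~\ref{s:pmu} the logic. Section~\ref{s:ces} constructs the
equation systems. Section~\ref{s:fwd} contains the negative results on
forward and failure simulation, Section~\ref{s:modal} treats the
conjecture, and Section~\ref{s:concl} concludes.

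\section{Probabilistic (bi)simulations with divergence}\label{s:plts}

A \emph{subdistribution} over a set $S$ is a function
$\Delta:S\to[0,1]$ whose \emph{mass} $|\Delta|:=\sum_s\Delta(s)$ is at
most $1$. It is a \emph{distribution} if $|\Delta|=1$. The sets of these
are $\sdist S$ and $\dist S$. We write $\supp\Delta$ for the support of
$\Delta$, $\pd s$ for the point distribution at $s$, $\varepsilon$ for
the subdistribution of mass $0$, and $\Delta(B)$ for
$\sum_{s\in B}\Delta(s)$.

\begin{definition}\rm
A \emph{probabilistic labelled transition system} (pLTS) consists of a
set $S$ of states, a finite set $\Act_\tau=\Act\cup\{\tau\}$ of actions
with $\tau\notin\Act$, and a set of transitions $s\ar a\Delta$ with
$s\in S$, $a\in\Act_\tau$ and $\Delta\in\dist S$.
A \emph{specification} is a finite set $P\subseteq S$ whose states have
finitely many transitions, all with targets in $\dist P$. Its
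\emph{size} $\|P\|$ is $|P|$ plus the sum, over these transitions, of the
sizes of the supports of their targets.
\end{definition}

\noindent
A state is \emph{finitary} if it belongs to a specification, and the
pLTS is finitary if $S$ itself is one. In general we assume nothing
about the cardinality of $S$, about branching outside $P$, or about
cycles of $\tau$-transitions.

\begin{definition}\rm
For ${\CR}\subseteq S\times\sdist S$, let $\Delta\lift\CR\Theta$ mean
that $\Delta=\sum_i p_i\pd{s_i}$ and $\Theta=\sum_i p_i\Theta_i$ for
countably many pairs $s_i\CR\Theta_i$ and weights $p_i>0$ with
$\sum_i p_i\le1$. A relation between states is lifted by identifying $t$
with $\pd t$.
\end{definition}

\begin{proposition}\label{p:lift}
Let $j$ range over a countable set, let $q_j>0$, and let
$\Delta=\sum_j q_j\Delta_j$ be a subdistribution.
\begin{enumerate}
\item {\rm(Linearity)} If $\Delta_j\lift\CR\Theta_j$ for all $j$, then
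$\Delta\lift\CR\sum_j q_j\Theta_j$.
\item {\rm(Splitting)} If $\Delta\lift\CR\Theta$, then
$\Theta=\sum_j q_j\Theta'_j$ with $\Delta_j\lift\CR\Theta'_j$ for all $j$.
\end{enumerate}
For a relation between states, splitting also holds from right to left.
\end{proposition}
\begin{proof}
Linearity is immediate. For splitting, take $p_i,s_i,\Theta_i$ as in the
definition and put
$\Theta'_j:=\sum_i p_i\frac{\Delta_j(s_i)}{\Delta(s_i)}\Theta_i$.
For the last claim use ${\CR}^{-1}$. \qed
\end{proof}

The lifting of $\ar a$ is again written $\ar a$. Weak transitions are
those of \cite{DGHM09}: we have $\Delta\dar\Theta$ if there are
subdistributions $\Delta_k^{\to},\Delta_k^\times$ for $k\ge0$ with
\[\Delta=\Delta_0^{\to}+\Delta_0^\times,\qquad
\Delta_k^{\to}\ar\tau\Delta_{k+1}^{\to}+\Delta_{k+1}^\times,\qquad
\Theta=\textstyle\sum_k\Delta_k^\times .\]
The mass lost to divergence is
$|\Delta|-|\Theta|=\lim_k|\Delta_k^{\to}|$. Let $\war\tau$ be $\dar$, and
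for $a\in\Act$ let $\war a$ be the composition ${\dar}{\ar a}{\dar}$.
These relations are linear, because derivations can be added term by
term.

A \emph{policy} $\pi$ on a specification $P$ tells each state either to
stop or to take one fixed $\tau$-transition. Let $D_{u,\pi}(v)$ be the
probability that the resulting Markov chain, started in $u$, stops in
$v$. We use the following published facts.

\begin{proposition}[\cite{DGHM09}; see also Chapter 6 of \cite{Deng14}]\label{p:weak}
On subdistributions over a specification:
\begin{enumerate}
\item $\dar$ is reflexive and transitive;
\item if $\Delta\dar\Theta$, then $\Theta=\sum_u\Delta(u)\Theta_u$ with
$\pd u\dar\Theta_u$;
\item $\{\Theta\mid\pd u\dar\Theta\}$ is the convex hull of the finitely
many $D_{u,\pi}$.
\end{enumerate}
\end{proposition}

\noindent
Hence, over $P$, each $\war a$ has the splitting property. Also,
$\Delta\dar\Theta$ holds iff there are $x_{u,\pi}\ge0$ with
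$\sum_\pi x_{u,\pi}=\Delta(u)$ for all $u$ and
$\Theta=\sum_{u,\pi}x_{u,\pi}D_{u,\pi}$. The relation $\ar a$ has a
similar description. So, over $P$, the graph of $\war a$ is a compact
polytope, which is computable when the probabilities in $P$ are
rational. In particular it is closed under limits.

\begin{definition}\rm
A relation ${\CR}\subseteq S\times S$ is a \emph{strong probabilistic
simulation} if, whenever $s\CR t$ and $s\ar a\Delta$, some $\Theta$
satisfies $\pd t\ar a\Theta$ and $\Delta\lift\CR\Theta$. With
$\pd t\war a\Theta$ instead, it is a \emph{weak probabilistic
simulation}. It is a \emph{bisimulation} of either kind if
${\CR}^{-1}$ is a simulation of that kind too. The largest strong and
weak simulations are $\prec$ and $\precsim$, and the largest
bisimulations are $\sim$ and $\approx$.
\end{definition}

A state \emph{refuses} $A\subseteq\Act$ if it has no transition labelled
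in $A\cup\{\tau\}$. A subdistribution refuses $A$ if all states in its
support do.

\begin{definition}\rm\label{d:fs}
Consider the following conditions on each pair $s\CR\Theta$.
\begin{enumerate}
\item If $s\ar a\Delta$, then $\Theta\war a\Theta'$ and
$\Delta\lift\CR\Theta'$ for some $\Theta'$.
\item If $s$ refuses $A$, then $\Theta\dar\Theta'$ for some $\Theta'$
that refuses $A$.
\item If $\pd s\dar\varepsilon$, then $\Theta\dar\varepsilon$.
\end{enumerate}
A \emph{forward simulation} is a relation ${\CR}\subseteq S\times\dist S$
satisfying the first. A \emph{failure simulation} is a relation
${\CR}\subseteq S\times\sdist S$ satisfying all three. The largest ones
are $\fs$ and $\fls$.
\end{definition}

\noindent
The third condition and the use of subdistributions come from the simple
failure simulations of \cite{DGHM09}. In a finite-state pLTS without
divergence every derivation is finite and loses no mass, so there the
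six relations agree with those of \cite{DG10}.

\begin{lemma}\label{l:convex}
Let $\lhd$ be $\fs$ or $\fls$. If $\pd s\lift\lhd\Theta$, then
$s\lhd\Theta$.
\end{lemma}
\begin{proof}
We have $\Theta=\sum_i p_i\Theta_i$ with $\sum_i p_i=1$ and
$s\lhd\Theta_i$. Each $\Theta_i$ has the weak transitions required by
Definition~\ref{d:fs}, and by linearity so does $\Theta$. Thus
$\{(s,\Theta)\mid\pd s\lift\lhd\Theta\}$ is a simulation of the same
kind. \qed
\end{proof}

\begin{lemma}\label{l:transfer}
Let $P$ be a specification, and let ${\CR}\subseteq P\times S$ be such
that ${\CR}^{-1}$ is a weak probabilistic simulation. If
$\Delta\lift\CR\Theta$ and $\Theta\war a\Theta'$ with
$|\Theta'|=|\Theta|$, then $\Delta\war a\Delta'$ and
$\Delta'\lift\CR\Theta'$ for some $\Delta'$. The same holds for strong
simulations, with $\ar a$ in both places.
\end{lemma}
\begin{proof}
First suppose $\Theta\ar a\Theta'$, say $\Theta=\sum_j q_j\pd{t_j}$ and
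$\Theta'=\sum_j q_j\Theta_j$ with $t_j\ar a\Theta_j$. Splitting gives
$\Delta=\sum_j q_j\Delta_j$ with $\Delta_j\lift\CR\pd{t_j}$. Each
$u\in\supp{\Delta_j}$ is related to $t_j$, so it can match
$t_j\ar a\Theta_j$. Adding these matches with weights $q_j\Delta_j(u)$
yields $\Delta'$. This also proves the strong case.

Next suppose $\Theta\dar\Theta'$, with components
$\Theta_k^{\to},\Theta_k^\times$. Alternating splitting with the first
case, we find $\Delta_k^{\to}\lift\CR\Theta_k^{\to}$ and
$\Delta_k^\times\lift\CR\Theta_k^\times$ such that
$\Delta=\Delta_0^{\to}+\Delta_0^\times$ and
$\Delta_k^{\to}\dar\Delta_{k+1}^{\to}+\Delta_{k+1}^\times$. By linearity
and transitivity, $\Delta\dar\Delta_k^{\to}+\sum_{j\le k}\Delta_j^\times$
for every $k$. No mass is lost, so
$|\Delta_k^{\to}|=|\Theta_k^{\to}|\to0$. Closure under limits gives
$\Delta\dar\Delta':=\sum_j\Delta_j^\times$, and linearity gives
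$\Delta'\lift\CR\Theta'$.

For $a\in\Act$, each of the three phases of $\Theta\war a\Theta'$
preserves mass, and we match them in turn. \qed
\end{proof}

\section{The probabilistic modal mu-calculus}\label{s:pmu}

We use the logic pMu of \cite{DG10}, together with the atoms $\rf(A)$ of
\cite{DGHM08} and $\dv$ of \cite{DGHM09}:
\[\begin{array}{rl}
\phi::=&\bigwedge_{i\in I}\phi_i\mid\bigvee_{i\in I}\phi_i\mid\neg\phi\mid
\dia a\phi\mid[a]\phi\mid\bigoplus_{i\in I}p_i\cdot\phi_i\mid
\bigoplus_{i\in I}\phi_i\mid\dn\phi\\[2pt]
&\mid\rf(A)\mid\dv\mid X\mid\mu X.\phi\mid\nu X.\phi
\end{array}\]
The weights $p_i$ are positive and sum to $1$, and a bound variable
occurs under an even number of negations within its binder. A formula is
\emph{finite} if all its index sets are finite. Its \emph{size} is its
number of symbols, where a variable, an action or a probability counts
as one symbol.

A formula denotes a subset $\Op\phi_\rho$ of a domain $\DD$, given an
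environment $\rho$ that maps variables to subsets of $\DD$. There are
three semantics. The \emph{strong} one has $\DD=\dist S$ and takes
$\ar a$ as its successor relation. The \emph{weak} one has $\DD=\dist S$
and takes $\war a$. The \emph{failure} semantics has $\DD=\sdist S$ and
takes $\war a$. The Boolean connectives and the least and greatest
fixpoints have their usual meaning. For $\Theta\in\DD$, the other clauses
are in Table~\ref{tb:sem}. For closed $\phi$ we write $\Theta\models\phi$
when $\Theta\in\Op\phi$.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
formula & holds of $\Theta$ iff\\ \hline
$\dia a\phi$ & some $a$-successor of $\Theta$ in $\DD$ lies in $\Op\phi_\rho$\\
$[a]\phi$ & every $a$-successor of $\Theta$ in $\DD$ lies in $\Op\phi_\rho$\\
$\bigoplus_i p_i\cdot\phi_i$ & $\Theta=\sum_i p_i\Theta_i$ with
  $\Theta_i\in\Op{\phi_i}_\rho$ for all $i$\\
$\bigoplus_i\phi_i$ & $\Theta$ is a convex combination $\sum_i p_i\Theta_i$ with
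  $\Theta_i\in\Op{\phi_i}_\rho$ whenever $p_i>0$\\
$\dn\phi$ & $\pd t\in\Op\phi_\rho$ for all $t\in\supp\Theta$\\
$\rf(A)$ & $\Theta\dar\Theta'$ for some $\Theta'$ that refuses $A$\\
$\dv$ & $\Theta\dar\varepsilon$\\ \hline
\end{tabular}
\medskip
\caption{Semantics of the modalities}\label{tb:sem}
\end{table}

We ignore summands of weight $0$, whereas \cite{DG10} requires them to be
satisfiable. Our $\phi\oplus\psi$ is their
$\phi\vee\psi\vee(\phi\oplus\psi)$, so our equation systems can be
rewritten in their convention at linear cost, by naming subformulae with
new variables. Our convention makes the semantics \emph{local}. That is,
let $U\subseteq S$ be closed under transitions, and let $\DD_U$ consist
of the members of $\DD$ supported in $U$. Then $\Op\phi_\rho\cap\DD_U$
depends only on the transitions of $U$ and on the sets
$\rho(X)\cap\DD_U$. This follows by induction on $\phi$, using
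transfinite iteration for the fixpoints.

An \emph{equation system} $E$ is a finite list of equations $X=E(X)$
whose right-hand sides are negation-free and have only the listed
variables free. An environment $\rho$ is a \emph{post-fixpoint} of $E$ if
$\rho(X)\subseteq\Op{E(X)}_\rho$ for each equation. By the
Knaster--Tarski theorem, the pointwise union $\nu_E$ of all
post-fixpoints is the greatest solution of $E$. Eliminating the variables
one by one gives the following.

\begin{proposition}[\cite{Mul98,DG10}]\label{p:elim}
If the right-hand sides of $E$ are finite, then for each variable $X$ of
$E$ there is a finite closed formula that denotes $\nu_E(X)$.
\end{proposition}

\section{Characteristic equation systems}\label{s:ces}

Fix a specification $P$ in an arbitrary pLTS. Each system below has a
variable $X_s$ for every $s\in P$, intended to collect the processes
related to $s$. As in \cite{DG10}, for $\Delta\in\dist P$ we abbreviate
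$X_\Delta:=\bigoplus_{u\in\supp\Delta}\Delta(u)\cdot\dn X_u$. An
environment $\rho$ determines the relation
${\CR_\rho}:=\{(s,t)\in P\times S\mid\pd t\in\rho(X_s)\}$. In the strong
and weak semantics, Proposition~\ref{p:lift} gives
\begin{equation}\label{e:X}
\Theta\in\Op{X_\Delta}_\rho\quad\mbox{iff}\quad
\Delta\lift{\CR_\rho}\Theta .
\end{equation}

\subsubsection{Weak probabilistic bisimulation}
We have to express that every weak $a$-transition of the implementation
is matched by one of $s$. Listing the extreme weak transitions of $s$ is
too expensive, as is familiar from decision algorithms
\cite{CS02,HT12}. For instance, if
$s\ar\tau\sum_{i=1}^n\frac1n\pd{u_i}$ and $u_i\ar\tau\pd{v_i}$, then the
polytope $\{\Delta\mid\pd s\dar\Delta\}$ has an $n$-cube as a face.

One may instead try a variable $Y_u$ for each state, saying ``stop now, or
take a $\tau$-transition and continue''. In the presence of divergence
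neither extreme solution is correct. If $u\ar\tau\pd u$, the equation is
$Y_u=\dn X_u\oplus Y_u$, and its greatest solution contains every
distribution. If $u\ar\tau\frac12\pd u+\frac12\pd v$, the least solution
misses the weak transition $\pd u\dar\pd v$. We therefore first group the
states.

Call a nonempty set $C\subseteq P$ \emph{$\tau$-connected} if it is
strongly connected under the edges $u\to v$ for which there is a
transition $u\ar\tau\Gamma$ with $v\in\supp\Gamma\subseteq C$. Singletons
are $\tau$-connected, and so is the union of two overlapping
$\tau$-connected sets. Hence the maximal $\tau$-connected sets partition
$P$. We call them \emph{clusters} and write $[u]$ for the cluster of $u$.
They are the maximal end components \cite{dA97} of the
$\tau$-transitions, together with the remaining singletons. They can be
found in polynomial time, by repeatedly discarding the
$\tau$-transitions that may leave the strongly connected component of
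their source. The set of \emph{exits} of a cluster $C$ is
\[\ex(C):=\{\Gamma\mid u\ar\tau\Gamma\mbox{ for some }u\in C,
\mbox{ and }\supp\Gamma\not\subseteq C\}.\]

\begin{lemma}\label{l:cluster}
\begin{enumerate}
\item If $v\in[u]$, then $\pd u\dar\pd v$.
\item There are $h:P\to[\frac12,1]$ and $\lambda\in(0,1)$ such that
$h(\Gamma)\le\lambda h(u)$ for all $u\in P$ and $\Gamma\in\ex([u])$,
where $h(\Gamma):=\sum_v\Gamma(v)h(v)$.
\item If $\pd u\dar\Delta$ and $|\Delta|=1$, then $\Delta$ is a finite
convex combination $\sum_i p_i\pd{v_i}+\sum_j q_j\Delta_j$ of
distributions, where $v_i\in[u]$ and $\Gamma_j\dar\Delta_j$ for some
$\Gamma_j\in\ex([u])$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let a policy stop at $v$ and, at each other state of $[u]$, take a
transition that stays in $[u]$ and may reduce the distance to $v$. It
reaches $v$ with probability $1$.

2. We claim that every nonempty family $\mathcal C$ of clusters has a
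member with no exit supported in $\bigcup\mathcal C$. Otherwise choose
such an exit for each $C\in\mathcal C$, and draw an edge from $C$ to each
cluster that meets its support. Let $\mathcal B$ be a bottom strongly
connected component of this graph. It contains at least two clusters,
since an exit of $C$ meets a cluster other than $C$. The exits chosen for
members of $\mathcal B$ are supported in $\bigcup\mathcal B$, so this
union is $\tau$-connected. That contradicts the maximality of clusters.

By applying the claim repeatedly, list the clusters as $C_1,C_2,\dots$ so
that the support of every exit of $C_i$ meets some $C_j$ with $j<i$. Let
$\delta\in(0,1]$ be a lower bound for the nonzero probabilities in $P$,
and let $h$ have the value $1-(\delta/2)^i$ on $C_i$. For
$\Gamma\in\ex(C_i)$ we get
\[h(\Gamma)\le1-\delta(\delta/2)^{i-1}<1-(\delta/2)^i .\]
As there are finitely many exits, a suitable $\lambda$ exists.

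3. By Proposition~\ref{p:weak}(3) it suffices to treat
$\Delta=D_{u,\pi}$ of mass $1$. Call $v\in[u]$ \emph{final} if $\pi$
stops or takes an exit at $v$. Until it meets a final state, a run from
$u$ stays in $[u]$ and does not stop. So it meets one almost surely, and
$D_{u,\pi}$ is a convex combination of the $D_{v,\pi}$ with $v$ final.
Each of these is either $\pd v$, or $\sum_w\Gamma(w)D_{w,\pi}$ for an
exit $\Gamma$, and in the latter case $\Gamma\dar D_{v,\pi}$. \qed
\end{proof}

\begin{definition}\rm\label{d:E}
The system $E_\approx$ has the variables $X_s$, and a variable $Y^a_C$ for
each $a\in\Act_\tau$ and each cluster $C$. With the abbreviation
$Y^a_\Gamma:=\bigoplus_{u\in\supp\Gamma}\Gamma(u)\cdot Y^a_{[u]}$, its
equations are
\begin{align}
X_s&=\Big(\bigwedge_{s\ar a\Delta}\dia aX_\Delta\Big)\wedge
     \Big(\bigwedge_{a\in\Act_\tau}[a]Y^a_{[s]}\Big)\label{e:eqX}\\
Y^\tau_C&=\bigoplus_{v\in C}\dn X_v\ \oplus
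     \bigoplus_{\Gamma\in\ex(C)}Y^\tau_\Gamma\label{e:eqT}\\
Y^a_C&=\bigoplus_{v\in C,\ v\ar a\Gamma}Y^\tau_\Gamma\ \oplus
     \bigoplus_{\Gamma\in\ex(C)}Y^a_\Gamma\qquad(a\in\Act).\label{e:eqA}
\end{align}
Each right-hand side in (\ref{e:eqT}) and (\ref{e:eqA}) is a single
unweighted $\bigoplus$ over all the listed summands; an empty one denotes
$\emptyset$. The weak semantics is used.
\end{definition}

To say what the variables $Y^a_C$ mean, fix ${\CR}\subseteq P\times S$
and, for $\Delta\in\dist P$, put
\[W^a(\Delta):=\{\Theta\in\dist S\mid
\Delta\war a\Delta'\mbox{ and }\Delta'\lift\CR\Theta
\mbox{ for some }\Delta'\}.\]
By linearity and splitting, every countable convex combination with
positive weights satisfies
\begin{equation}\label{e:W}
\textstyle W^a(\sum_i p_i\Delta_i)=
\{\sum_i p_i\Theta_i\mid\Theta_i\in W^a(\Delta_i)\mbox{ for all }i\}.
\end{equation}
In particular $W^a(\Delta)$ is convex. For distributions
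$\Delta,\Delta'$, a transition $\Delta\dar\Delta'$ gives
$W^a(\Delta')\subseteq W^a(\Delta)$, and a transition
$\Delta\ar a\Delta'$ gives $W^\tau(\Delta')\subseteq W^a(\Delta)$. By
Lemma~\ref{l:cluster}(1), the set $W^a(\pd u)$ therefore depends only on
$C=[u]$, and we denote it by $W^a(C)$.

\begin{lemma}\label{l:key}
Let $\rho$ be an environment with ${\CR_\rho}={\CR}$. Consider the
condition
\[(*)\qquad\rho(Y^a_C)\subseteq\Op{E_\approx(Y^a_C)}_\rho
\quad\mbox{for all $a$ and $C$}.\]
\begin{enumerate}
\item If $(*)$ holds, then $\rho(Y^a_C)\subseteq W^a(C)$ for all $a$ and $C$.
\item If $\rho(Y^a_C)=W^a(C)$ for all $a$ and $C$, then $(*)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We run the following argument first for $a=\tau$ and then for
$a\in\Act$. Write $u\mathrel Z\Theta$ if $\Theta\in\rho(Y^a_{[u]})$, and
$u\mathrel B\Theta$ if $\Theta\in W^a(\pd u)$. We must show
$Z\subseteq B$.

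Let $u\mathrel Z\Theta$. By $(*)$, $\Theta$ is a convex combination
$\sum_i p_i\Theta_i+\sum_j q_j\Theta'_j$ in which
\[v_i\mathrel B\Theta_i\mbox{ for some }v_i\in[u],\qquad
\Gamma_j\lift Z\Theta'_j\mbox{ for some }\Gamma_j\in\ex([u]).\]
Indeed, for $a=\tau$ we have $\Op{\dn X_v}_\rho\subseteq W^\tau(\pd v)$.
For $a\in\Act$ and $v\ar a\Gamma$, the case of $\tau$ and (\ref{e:W})
give $\Op{Y^\tau_\Gamma}_\rho\subseteq W^\tau(\Gamma)\subseteq W^a(\pd v)$.
By Lemma~\ref{l:cluster},
$\pd u\dar\sum_i p_i\pd{v_i}+\sum_j q_j\Gamma_j$ and
$h(\sum_j q_j\Gamma_j)\le\lambda h(u)$.

Linearity extends this to subdistributions. Whenever
$\Delta_k\lift Z\Lambda_k$, there are
$\Delta_k^\times\lift B\Lambda_k^\times$ and
$\Delta_{k+1}\lift Z\Lambda_{k+1}$ with
\[\Delta_k\dar\Delta_k^\times+\Delta_{k+1},\qquad
\Lambda_k=\Lambda_k^\times+\Lambda_{k+1},\qquad
h(\Delta_{k+1})\le\lambda h(\Delta_k).\]
Iterate this from $\Delta_0=\pd u$ and $\Lambda_0=\Theta$. For every $k$
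we obtain
\[\textstyle\pd u\dar\sum_{j<k}\Delta_j^\times+\Delta_k,\qquad
\Theta=\sum_{j<k}\Lambda_j^\times+\Lambda_k,\qquad
|\Lambda_k|=|\Delta_k|\le2h(\Delta_k)\le2\lambda^k .\]
Put $\Delta^*:=\sum_j\Delta_j^\times$. In the limit $\pd u\dar\Delta^*$
and $\Theta=\sum_j\Lambda_j^\times$. Hence $\Delta^*\lift B\Theta$ and
$|\Delta^*|=1$. By (\ref{e:W}),
$\Theta\in W^a(\Delta^*)\subseteq W^a(\pd u)$.

2. By (\ref{e:W}) we have $\Op{Y^a_\Gamma}_\rho=W^a(\Gamma)$. So all
summands in (\ref{e:eqT}) and (\ref{e:eqA}) denote convex sets. It
therefore suffices to write each $\Theta\in W^a(\pd u)$ as a finite convex
combination of distributions that each satisfy a summand of
$E_\approx(Y^a_{[u]})$.

Let $\pd u\dar\Delta$ be the first phase of a weak transition witnessing
$\Theta\in W^a(\pd u)$; for $a=\tau$ it is the whole transition. Then
$|\Delta|=1$. Decompose $\Delta$ as in Lemma~\ref{l:cluster}(3), and split
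the remaining phases and the relation $\lift\CR$ accordingly. This gives
$\Theta=\sum_i p_i\Theta_i+\sum_j q_j\Theta'_j$ with
$\Theta'_j\in W^a(\Gamma_j)=\Op{Y^a_{\Gamma_j}}_\rho$.

If $a=\tau$, then $\pd{v_i}\lift\CR\Theta_i$, so
$\Theta_i\in\Op{\dn X_{v_i}}_\rho$. If $a\in\Act$, then
$\Theta_i\in W^\tau(\Delta'_i)$ for some $\Delta'_i$ with
$\pd{v_i}\ar a\Delta'_i$. Here $\Delta'_i$ is a convex combination of
distributions $\Gamma$ with $v_i\ar a\Gamma$. By (\ref{e:W}), $\Theta_i$
is a convex combination of members of the corresponding sets
$W^\tau(\Gamma)=\Op{Y^\tau_\Gamma}_\rho$. \qed
\end{proof}

\begin{theorem}\label{t:weak}
For all $s\in P$ and $t\in S$, we have $s\approx t$ iff
$\pd t\in\nu_{E_\approx}(X_s)$.
\end{theorem}
\begin{proof}
($\Leftarrow$) Let $\rho$ be a post-fixpoint, put ${\CR}:={\CR_\rho}$,
and let $s\CR t$. If $s\ar a\Delta$, then $\pd t$ satisfies
$\dia aX_\Delta$, so by (\ref{e:X}) it has a matching weak transition.
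If $t\ar a\Theta$, then $\pd t\war a\Theta$. As $\pd t$ satisfies
$[a]Y^a_{[s]}$, Lemma~\ref{l:key}(1) gives $\Theta\in W^a(\pd s)$, which
says that $s$ matches this transition. So $\CR$ is a weak probabilistic
bisimulation.

($\Rightarrow$) Let $\CR$ be the restriction of $\approx$ to $P\times S$.
It is a weak probabilistic bisimulation, because $P$ is closed under
transitions. Define $\rho(X_s):=\{\pd t\mid s\CR t\}$ and
$\rho(Y^a_C):=W^a(C)$. Lemma~\ref{l:key}(2) gives the post-fixpoint
inclusions for the variables $Y^a_C$. Now let $s\CR t$. Since $\CR$ is a
simulation, (\ref{e:X}) shows that $\pd t$ satisfies the diamonds in
(\ref{e:eqX}). Since ${\CR}^{-1}$ is a simulation, Lemma~\ref{l:transfer}
places every distribution $\Theta$ with $\pd t\war a\Theta$ in
$W^a(\pd s)$, so $\pd t$ satisfies the boxes. Thus $\rho$ is a
post-fixpoint. \qed
\end{proof}

\subsubsection{Weak probabilistic simulation}
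In both directions of the preceding proof, the diamonds correspond to
$\CR$ being a simulation, and the boxes to ${\CR}^{-1}$ being one.
Keeping only the diamonds of (\ref{e:eqX}) therefore characterises
$\precsim$. Keeping only the boxes, together with (\ref{e:eqT}) and
(\ref{e:eqA}), characterises $\precsim^{-1}$.

\subsubsection{Strong probabilistic (bi)simulation}
We use the strong semantics and replace $Y^a_{[s]}$ in (\ref{e:eqX}) by
$\bigoplus_{s\ar a\Delta}X_\Delta$, which gives the system of
\cite{DG10}. By (\ref{e:X}) and Proposition~\ref{p:lift}, the new
subformula denotes the set of all $\Theta$ such that $\pd s\ar a\Delta'$
and $\Delta'\lift{\CR_\rho}\Theta$ for some $\Delta'$. With this fact in
place of Lemma~\ref{l:key}, and the strong case of
Lemma~\ref{l:transfer}, the proof of Theorem~\ref{t:weak} shows that the
system characterises $\sim$. Its two halves characterise $\prec$ and
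$\prec^{-1}$.

\subsubsection{Forward and failure simulation}
For $\fs$ we use, in the weak semantics, the equations of \cite{DG10}:
\[X_s=\bigwedge_{s\ar a\Delta}\dia a
\bigoplus_{u\in\supp\Delta}\Delta(u)\cdot X_u .\]
For $\fls$ we read them in the failure semantics and add up to two
conjuncts. If $s$ has no $\tau$-transition, we add $\rf(A_s)$, where
$A_s$ is the largest set that $s$ refuses. If $\pd s\dar\varepsilon$, we
add $\dv$. The latter holds iff $s$ lies in the largest $U\subseteq P$ in
which every state has a $\tau$-transition into $\dist U$, so it can be
tested in polynomial time.

For a post-fixpoint $\rho$, the conjuncts imply the conditions of
Definition~\ref{d:fs} for the relation
$\{(s,\Theta)\mid s\in P,\ \Theta\in\rho(X_s)\}$. Conversely, let $\lhd$
be $\fs$ or $\fls$. By splitting and Lemma~\ref{l:convex},
$\Delta\lift\lhd\Theta'$ implies
$\Theta'=\sum_{u\in\supp\Delta}\Delta(u)\Theta_u$ with $u\lhd\Theta_u$.
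Hence $\rho(X_s):=\{\Theta\mid s\lhd\Theta\}$ is a post-fixpoint.

\medskip\noindent
In all these systems, each state and each transition of $P$ contributes a
bounded number of subformulae per action. Together with
Proposition~\ref{p:elim}, this establishes our main result.

\begin{theorem}\label{t:main}
Let $P$ be a specification in an arbitrary pLTS, and let $\CR$ be one of
\[{\sim},\quad{\prec},\quad{\prec^{-1}},\quad{\approx},\quad{\precsim},
\quad{\precsim^{-1}},\quad{\fs},\quad{\fls}.\]
From $P$ and $\Act$ alone one can construct, in polynomial time, an
equation system $E$ of size $O(|\Act_\tau|\cdot\|P\|)$, with no negations
or fixpoint operators in its right-hand sides, such that for every
$s\in P$:
\begin{enumerate}
\item in the first six cases, $s\CR t$ iff $\pd t\in\nu_E(X_s)$, for all
$t\in S$;
\item in the last two cases, $s\CR\Theta$ iff $\Theta\in\nu_E(X_s)$, for
all $\Theta\in\DD$.
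\end{enumerate}
In particular, every finitary state has a finite characteristic formula
for each of these eight relations. \qed
\end{theorem}

\section{Forward and failure simulation}\label{s:fwd}

Two relations are missing from Theorem~\ref{t:main}, namely the inverses
of $\fs$ and $\fls$. To see why, we encode probabilistic automata in the
sense of Rabin \cite{Rab63}. From now on $\Act$ contains three actions
$\ta,\tb,\tc$, and $\lhd$ stands for either $\fs$ or $\fls$. All our
examples are $\tau$-free. On them $\dar$ is the identity, and
$s\fls\Theta$ implies $s\fs\Theta$ for distributions $\Theta$.

Take three states $\nil,\lo,\hi$ whose only transitions are
\[\lo\ar\tc\pd\nil,\qquad\hi\ar\tc\pd\nil,\qquad\hi\ar\tc\pd\lo,\]
and put $G_x:=x\,\pd\hi+(1-x)\,\pd\lo$ for $x\in[0,1]$. An
\emph{automaton} is a set $Q$ of states that each have exactly three
transitions: an $\ta$-transition and a $\tb$-transition into $\dist Q$,
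and a $\tc$-transition to some $G_x$. From $\Theta\in\dist Q$, a word
$w\in\{\ta,\tb\}^*$ leads to a unique distribution $\Theta_w$. We define
$\val_\Theta(w)$ to be the number $x$ with $\Theta_w\ar\tc G_x$. It is
linear in $\Theta$.

For each $f:\{\ta,\tb\}^*\to[0,1]$ we introduce a state $t_f$ with
\[t_f\ar\sigma\pd{t_{f_\sigma}}\quad(\sigma\in\{\ta,\tb\}),\qquad
t_f\ar\tc G_{f(\epsilon)},\]
where $f_w(w'):=f(ww')$ and $\epsilon$ is the empty word. These states
form an automaton. If $f$ is constantly $x$, we write $z_x$ for $t_f$.

\begin{lemma}\label{l:aut}
Let $\Theta$ be a distribution over an automaton $Q$. Then
$t_f\lhd\Theta$ iff $f(w)\le\val_\Theta(w)$ for all words $w$.
\end{lemma}
\begin{proof}
($\Leftarrow$) Let $\CR$ consist of the pairs $(t_g,\Lambda)$ with
$\Lambda\in\dist Q$ and $g\le\val_\Lambda$, the pair $(\lo,\pd\hi)$, and
the pairs $(u,\pd u)$ for $u\in\{\nil,\lo,\hi\}$. We have
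$G_x\lift\CR G_y$ whenever $x\le y$, and $g\le\val_\Lambda$ implies
$g_\sigma\le\val_{\Lambda_\sigma}$. So $\CR$ is a forward simulation.
Related processes enable the same actions, so it is also a failure
simulation.

($\Rightarrow$) Induction on $w$, using Lemma~\ref{l:convex}, gives
$t_{f_w}\lhd\Theta_w$. Hence $G_x\lift\lhd G_y$ for $x=f(w)$ and
$y=\val_\Theta(w)$. Suppose $x>0$. By splitting and Lemma~\ref{l:convex},
$G_y\ge x\Lambda$ pointwise for a distribution $\Lambda$ with
$\hi\lhd\Lambda$. As $\hi$ can perform $\tc$ twice, so can $\Lambda$, and
thus $\lo\notin\supp\Lambda$. Therefore $\Lambda=\pd\hi$ and $y\ge x$.
\qed
\end{proof}

For a word $w$, let $t_w$ be the state $t_f$ for the function $f$ that is
$\frac12$ at $w$ and $0$ elsewhere. This state is finitary. The next lemma
adapts the classical fact that the modal mu-calculus defines only regular
sets of words.

\begin{lemma}\label{l:regular}
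For every finite closed formula $\phi$, in each of the three semantics,
the language $\{w\mid\pd{t_w}\models\phi\}$ is regular.
\end{lemma}
\begin{proof}
Assume that no variable is bound twice in $\phi$. Working from the outside
in, let $\rho^*$ assign to each variable the denotation of the fixpoint
subformula that binds it. The \emph{type} of $w$ is the set of subformulae
$\psi$ of $\phi$ with $\pd{t_w}\in\Op\psi_{\rho^*}$. There are finitely
many types. It suffices to show that $\sigma$ and the type of $w$
determine the type of $\sigma w$, for then a finite automaton reading from
right to left accepts the language.

Put $t:=t_{\sigma w}$. Its three transitions lead to $\pd{t_w}$,
$\pd{z_0}$ and $\pd\lo$. Let $U$ be the set of states reachable from $t$
in one or more steps, and note that $t\notin U$. Call $\rho$
\emph{admissible} if it agrees with $\rho^*$ on $\DD_U$. By locality,
$\Op\psi_\rho$ then agrees with $\Op\psi_{\rho^*}$ on $\DD_U$. The
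\emph{bit} of a set $V\subseteq\DD$ is $1$ if $\pd t\in V$, and $0$
otherwise. We show by induction on $\psi$ that, for admissible $\rho$, the
bit of $\Op\psi_\rho$ is a function of $\sigma$, the type of $w$, and the
bits of the sets $\rho(X)$.

Variables and Boolean connectives are clear, and the atoms have constant
bits. At a point distribution, $\dn$ has no effect, a weighted $\bigoplus$
is a conjunction, and an unweighted one is a disjunction. The modalities
for $\tau$ are constant or have no effect. The modalities for $\sigma$
evaluate their argument at $\pd{t_w}$, where the type of $w$ gives the
answer. Those for other actions evaluate it at $\pd{z_0}$, at $\pd\lo$ or
nowhere, so their bits do not depend on $w$ or $\rho$.

Finally let $V=\Op{\mu X.\chi}_\rho$ and
$F(V'):=\Op\chi_{\rho[X\mapsto V']}$. If $V'$ agrees with $V$ on $\DD_U$,
then $\rho[X\mapsto V']$ is admissible. By induction, the bit of $F(V')$ is
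then $g(\beta)$, where $\beta$ is the bit of $V'$ and the function $g$
depends only on the permitted data. If $g(0)=1$, then $F(V)=V$ forces the
bit of $V$ to be $1$. If $g(0)=0$, then monotonicity gives
$F(V\setminus\{\pd t\})\subseteq V\setminus\{\pd t\}$, so $\pd t\notin V$
by minimality. Thus the bit of $V$ is $g(0)$. Dually, the bit of a
greatest fixpoint is $g(1)$.

This completes the induction. Applied from the outside in, it determines
the bits of all sets $\rho^*(X)$, and hence the type of $\sigma w$. \qed
\end{proof}

\begin{theorem}\label{t:noformula}
There is a state $q_0$ in a $\tau$-free specification with eight states
for which no finite closed formula $\phi$ satisfies
\[\pd t\models\phi\quad\mbox{iff}\quad t\lhd\pd{q_0}
\qquad\mbox{for all finitary $\tau$-free states }t.\]
\end{theorem}
\begin{proof}
Add to $\nil,\lo,\hi,z_0,z_1$ three states with the transitions
\[\begin{array}{l@{\qquad}l@{\qquad}l}
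q_0\ar\ta\frac12\pd{q_1}+\frac12\pd{q_2},&
q_0\ar\tb\frac12\pd{q_1}+\frac12\pd{q_2},&q_0\ar\tc G_0,\\[2pt]
q_1\ar\ta\frac12\pd{q_1}+\frac12\pd{z_0},&
q_1\ar\tb\pd{q_1},&q_1\ar\tc G_1,\\[2pt]
q_2\ar\ta\pd{q_2},&
q_2\ar\tb\frac12\pd{q_2}+\frac12\pd{z_1},&q_2\ar\tc G_0.
\end{array}\]
Then $\val_{\pd{q_0}}(\ta^{m+1}\tb^n)=\frac12(2^{-m}+1-2^{-n})$. By
Lemma~\ref{l:aut}, the word $\ta^{m+1}\tb^n$ belongs to
$\{w\mid t_w\lhd\pd{q_0}\}$ iff $m\le n$. This language is not regular,
so Lemma~\ref{l:regular} excludes $\phi$. \qed
\end{proof}

For the next theorem we need a result of Condon and Lipton \cite{CL89}, in
the form proved by Rote \cite[Theorem~1]{Rote24}. Consider probabilistic
finite automata with two letters, one initial state, and transition
probabilities in $\{0,\frac12,1\}$. The halting problem many-one reduces to
the question whether such an automaton accepts some word with probability
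greater than $\frac12$. This emptiness problem was used in \cite{FKS16} to
show that trace refinement of Markov decision processes is undecidable.

\begin{theorem}\label{t:undec}
On finitary pLTSs with rational probabilities, deciding $s\lhd\pd t$ is
$\mathrm{\Pi}^0_1$-complete, and so is deciding the induced equivalence.
Deciding $s\lhd\pd t$ remains $\mathrm{\Pi}^0_1$-hard for $\tau$-free
systems and the fixed state $s=z_{1/2}$.
\end{theorem}
\begin{proof}
Given a probabilistic finite automaton with initial state $q$, add a
$\tc$-transition to $G_0$ at each accepting state and to $G_1$ at each
other state. Then $1-\val_{\pd q}(w)$ is the probability of accepting $w$.
By Lemma~\ref{l:aut}, $z_{1/2}\lhd\pd q$ iff no word is accepted with
probability greater than $\frac12$. For the equivalence, add states $r,r'$
with $r\ar\ta\pd q$, $r'\ar\ta\pd q$ and $r'\ar\ta\pd{z_{1/2}}$. Then
$r\lhd\pd{r'}$ always holds, and $r'\lhd\pd r$ iff $z_{1/2}\lhd\pd q$.

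For the upper bound, take the system $E$ of Theorem~\ref{t:main} with
$P=S$. Put $\rho_0(X_s):=\DD$ and
$\rho_{k+1}(X_s):=\Op{E(X_s)}_{\rho_k}$; similar approximants appear in
\cite{DGHM09}. The atoms denote polytopes. The other operations in $E$ are
finite intersections, weighted sums of sets, and preimages under the
polytopes $\war a$. So the sets $\rho_k(X_s)$ form a decreasing sequence of
compact rational polytopes, computable from $k$. By compactness, each of
these operations commutes with the intersection of such sequences. Hence
$\nu_E(X_s)=\bigcap_k\rho_k(X_s)$, and membership in this set is a
$\mathrm{\Pi}^0_1$ condition. \qed
\end{proof}

\noindent
In particular, model checking is undecidable for one fixed finite formula
of pMu, the characteristic formula of $z_{1/2}$. The theorem also corrects
a passing remark in \cite[Section~3]{MRS13} that forward simulation
equivalence is decidable for finite automata. By contrast, $\approx$ is
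decidable in polynomial time \cite{HT12}.

For finitary $\tau$-free states, the results of \cite{DGHM09} say that
$s\sqsubseteq_{\rm pmay}t$ iff $s\fs\pd t$, and that
$t\sqsubseteq_{\rm pmust}s$ iff $s\fls\pd t$. Both probabilistic testing
preorders are therefore undecidable. Characteristic formulae for them were
suggested as future work in \cite{DG10}. By Theorem~\ref{t:noformula}, no
finite formula describes the must-refinements of $q_0$.

\section{Modal characterisations}\label{s:modal}

The logic of Parma and Segala \cite{PS07,HPSWZ11} is also interpreted over
distributions, but it inspects them one state at a time. Its formulae are
\[\textstyle\phi::=\bigwedge_{i\in I}\phi_i\mid\neg\phi\mid
\Diamond_a\phi\mid[\phi]_p .\]
Here $\Delta\models[\phi]_p$ iff $\Delta(\{s\mid\pd s\models\phi\})\ge p$,
and $\Diamond_a\phi$ means $\dn\dia a\phi$. In \cite{DG10} the diamond is
read as $\dia a\dn\phi$. This equals $\Diamond_a[\phi]_1$, so it gives a
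fragment of the logic considered here. We write $\LPS$ for the logic with
countable conjunctions, and $\LPSmu$ for the logic with finite
conjunctions, variables and both fixpoint operators.

All pLTSs in this section are $\tau$-free. The strong and weak semantics
then differ only in whether $\Diamond_\tau\phi$ means false or $[\phi]_1$,
so we may work with the strong one.

Let $T\subseteq[0,1]$ be finite with $1\in T$, and let $\simeq$ be an
equivalence on states. Write $\Delta\simeq_T\Theta$ if
$\Delta(B)\ge p\Leftrightarrow\Theta(B)\ge p$ for all $p\in T$ and all
unions $B$ of $\simeq$-classes. Call $\simeq$ a \emph{$T$-bisimulation} if,
whenever $s\simeq t$ and $\pd s\ar a\Delta$, there is a $\Theta$ with
$\pd t\ar a\Theta$ and $\Delta\simeq_T\Theta$.

\begin{lemma}\label{l:threshold}
Let $\simeq$ be a $T$-bisimulation and let $\Delta\simeq_T\Theta$. Then
$\Delta$ and $\Theta$ satisfy the same closed formulae of $\LPSmu$ with
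thresholds in $T$.
\end{lemma}
\begin{proof}
Call a set of distributions \emph{saturated} if it is a union of
$\simeq_T$-classes. We show by induction that such formulae denote
saturated sets whenever their free variables do. Saturated sets are closed
under complements and under arbitrary unions and intersections. This
handles the Boolean connectives and, by transfinite iteration, the
fixpoints. If $V$ is saturated, then $\{s\mid\pd s\in V\}$ and
$\{s\mid\pd s\ar a\Lambda\mbox{ for some }\Lambda\in V\}$ are unions of
$\simeq$-classes. So both modalities yield a set
$\{\Lambda\mid\Lambda(B)\ge p\}$ with $B$ such a union and $p\in T$, and
this set is saturated. \qed
\end{proof}

\begin{theorem}\label{t:express}
Neither $\LPSmu$ nor $\LPS$ is closed, up to logical equivalence, under any
of the following: the modalities $\dia a$, the weighted $\bigoplus$, the
unweighted $\bigoplus$. This holds already on one fixed finitary pLTS.
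\end{theorem}
\begin{proof}
Take the states $\nil,\lo,\hi,z_0,z_{1/2},z_1$, and two states $g_1,g_2$
with $g_1\ar\ta\pd\nil$, $g_2\ar\ta\pd\lo$ and $g_2\ar\ta\pd\hi$. Put
$\chi:=\Diamond_\tc\Diamond_\tc\true$, where $\true$ is the empty
conjunction. Any two of the eight states are separated by their enabled
actions or by one of $\chi$, $\Diamond_\tc[\chi]_{1/2}$,
$\Diamond_\tc[\chi]_1$ and $\Diamond_\ta\Diamond_\tc\true$. So the
conditions $\Delta(B)\ge p$ and $\Delta(B)=p$ are expressible by finite
formulae, for every set $B$ of states.

\emph{The logic $\LPSmu$.} Apply Lemma~\ref{l:threshold} with $\simeq$ the
identity. Within any face $\dist{S'}$ of the simplex, the boundary of a
definable set is then covered by finitely many hyperplanes $\Delta(B)=p$,
with $\emptyset\ne B\subsetneq S'$. If $|S'|\ge3$ and $u,v\in S'$ are
distinct, the hyperplane $\Delta(u)=\Delta(v)$ is not of this form. So the
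boundary contains no nonempty relatively open piece of it.

On the face spanned by $z_0,z_{1/2},z_1$, the formula
$\dia\tc[\chi]_{1/2}$ defines $\Delta(z_1)\ge\Delta(z_0)$. It is therefore
not expressible. Next take any four states $e_1,\dots,e_4$. Let $\phi_1$
say that $\{e_1,e_3\}$, $\{e_2,e_4\}$ and $\{e_1,e_4\}$ each have
probability $\frac12$, and let $\phi_2$ say that $\{e_1,e_2\}$ has
probability $1$. In the face spanned by the $e_i$, these define the
segments of points $(\frac12-x,\frac12-x,x,x)$ and $(y,1-y,0,0)$. Both
$\frac12\cdot\phi_1\oplus\frac12\cdot\phi_2$ and $\phi_1\oplus\phi_2$
define two-dimensional convex subsets of the plane
$\Delta(e_3)=\Delta(e_4)$. So neither is expressible.

\emph{The logic $\LPS$.} The definable sets are exactly the Borel sets.
Indeed, the two modalities always yield closed sets, and the conditions
$\Delta(u)\ge p$ with $p$ rational generate the Borel $\sigma$-algebra. By
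Souslin's theorem \cite[Section~14]{Kec95}, there is a Borel set
$M\subseteq[0,1]\times[0,\frac12]$ whose projection $N$ on the first
coordinate is not Borel. The maps
\[\textstyle J_1(x,y):=\frac x2\pd\nil+y\,\pd\hi+(1-\frac x2-y)\pd\lo,\qquad
J_2(x,y):=y\,\pd\hi+(1-y)\big(x\,\pd\nil+(1-x)\pd\lo\big)\]
are homeomorphic embeddings of this rectangle. So there are formulae
$\psi_1,\psi_2,\gamma,\eta$ that define $J_1(M)$, $J_2(M)$,
$\{G_y\mid0\le y\le1\}$ and $\{\pd\hi\}$, respectively. Each of the
following statements is equivalent to $x\in N$:
\[\textstyle\frac x2\pd{g_1}+(1-\frac x2)\pd{g_2}\models\dia\ta\psi_1,\quad
J_1(\frac x2,\frac14)\models\frac12\cdot\psi_1\oplus\frac12\cdot\gamma,\quad
J_2(x,\frac12)\models\psi_2\oplus\eta .\]
In each case the point of $M$ that is used must have first coordinate $x$,
while any second coordinate in $[0,\frac12]$ will do. Thus $N$ is a
continuous preimage of each of the three denotations, and none of them is
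Borel. \qed
\end{proof}

We turn to the second part of the conjecture. It is not enough to rule out
particular fragments of the grammar, since some other selection of formulae
might succeed. We rule out every class of finite formulae. Call a closed
formula \emph{invariant} if it does not separate any two finitary
$\tau$-free states $s,t$ with $s\fls\pd t$ and $t\fls\pd s$.

\begin{theorem}\label{t:conj}
There are finitary $\tau$-free states $s,t$ such that $s\fs\pd t$ fails,
although $\pd s$ and $\pd t$ satisfy the same invariant formulae of
$\LPSmu$. Consequently, no class of closed $\LPSmu$ formulae characterises
forward similarity, failure similarity, or the equivalence induced by
either.
\end{theorem}
\begin{proof}
For $m,y\in(0,1]$ put $H(m,y):=(1-m)\,\pd{z_1}+m\,\pd{z_{1-y}}$. Its
function $\val$ is constantly $1-my$. If $m'\le m$, then
$H(m',y')=(1-m)\,\pd{z_1}+m\,H(m'/m,y')$. So Lemma~\ref{l:aut} gives
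\begin{equation}\label{e:H}
H(m,y)\lift\fls H(m',y')\qquad\mbox{if $m'\le m$ and $m'y'\le my$.}
\end{equation}
For a finite nonempty set $K$ of such distributions, let $r_K$ be a state
whose transitions are $r_K\ar\ta H$ for $H\in K$. Define
\[\textstyle s:=r_{\{H(1,\frac13),\,H(\frac34,\frac23)\}},\qquad
t:=r_{\{H(\frac34,\frac23)\}}.\]
If $s\fs\pd t$ held, we would have $z_{2/3}\fs H(\frac34,\frac23)$. This
contradicts Lemma~\ref{l:aut}, as $\frac23>\frac12$.

Let $\phi$ be invariant, and let $T$ consist of $1$ and the thresholds in
$\phi$. Choose $\frac13=y_0<\dots<y_k=\frac23$ so that no open interval
$(y_i,y_{i+1})$ contains $p$ or $1-p$ for any $p\in T$. Write
$H\leadsto H'$ if
\begin{itemize}
\item[(i)] $H\lift\fls H'$, or
\item[(ii)] $H=H(m,y)$ and $H'=H(m,y')$, with $y$ and $y'$ in the same
interval $(y_i,y_{i+1})$.
\end{itemize}

We claim that if $H\leadsto H'$ and $H'\in K$, then $\phi$ does not
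separate $r_K$ from $r_{K\cup\{H\}}$. In case (i) these states
failure-simulate each other, so invariance applies. In case (ii), let
$\simeq$ identify $z_{1-y}$ with $z_{1-y'}$, and $r_K$ with
$r_{K\cup\{H\}}$, and nothing else. By the choice of the intervals,
$G_{1-y}\simeq_T G_{1-y'}$, so the first two states match each other's
transitions. The last two do so as well, because replacing $H$ by $H'$ in a
convex combination leaves the probability of every $\simeq$-class
unchanged. Hence $\simeq$ is a $T$-bisimulation, and
Lemma~\ref{l:threshold} proves the claim.

Now take $\kappa<1$ so close to $1$ that $\kappa^{2k}\ge\frac34$ and
$\kappa y_{i+1}>y_i$ for all $i<k$. Then $y_i/\kappa$ and $\kappa y_{i+1}$
both lie in $(y_i,y_{i+1})$. For every $m$ we get
\[H(m,y_i)\leadsto H(\kappa m,y_i/\kappa)\leadsto
H(\kappa m,\kappa y_{i+1})\leadsto H(\kappa^2m,y_{i+1}),\]
where the outer steps use (\ref{e:H}) and the middle step is of kind (ii).
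By (\ref{e:H}) we also have
$H(\kappa^{2k},\frac23)\leadsto H(\frac34,\frac23)$. So there is a chain
\[\textstyle H(1,\frac13)=H_0\leadsto H_1\leadsto\cdots\leadsto
H_n=H(\frac34,\frac23).\]
Start from either $K=\{H_0,H_n\}$ or $K=\{H_n\}$, and add
$H_{n-1},\dots,H_0$ in this order. By the claim, the truth value of $\phi$
at $r_K$ never changes. Both sequences end in the same set, so $\phi$ does
not separate $s$ from $t$.

Finally, a class of formulae that characterised one of the four relations
would contain only invariant formulae, and one of them would have to
separate $s$ from $t$. \qed
\end{proof}

\noindent
In pMu these two states are separated by
$\dia\ta\dia\tc(\frac23\cdot\dia\tc\dia\tc\true\oplus\frac13\cdot\true)$,
which belongs to the fragment used in \cite{DG10} for forward simulation.
We do not claim Theorem~\ref{t:conj} for infinite formulae. Since $\LPS$
characterises $\sim$ \cite{PS07}, it can define every union of
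$\sim$-classes within a countable family of finitary states, simply by
listing the classes. On such a family an ad hoc class of infinite formulae
is therefore always available.

\section{Concluding remarks}\label{s:concl}

For each of the six relations, and in both directions, we have determined
whether all finitary states have finite characteristic formulae in pMu.
Table~\ref{tb:summary} collects the answers. Whenever the formulae exist,
an equation system of linear size suffices, for a fixed set of actions,
and divergence is no obstacle.

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
relation $\CR$ & \ $\{t\mid s\CR t\}$\ & $\{t\mid t\CR s\}$\\ \hline
strong or weak prob.\ bisimilarity\ & \ linear system\ & linear system\\
strong or weak prob.\ similarity & linear system & linear system\\
forward or failure similarity & linear system & \ no finite formula in general\ \\
\hline
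\end{tabular}
\medskip
\caption{Characteristic formulae for a finitary state $s$}\label{tb:summary}
\end{table}

The infinite formulae of \cite{DG10} also apply to finite-state systems
that are infinitely branching. For bisimilarity, finite formulae cannot
cover that case. Given a subset $K$ of a fixed circle in
$\dist{\{\nil,\lo,\hi\}}$, consider a state whose transitions are
$\ta$-transitions to the points of $K$. No point of a circle is a convex
combination of the others, so different sets $K$ give states that are not
bisimilar. There are $2^{2^{\aleph_0}}$ such states, but only
$2^{\aleph_0}$ finite formulae.

Our size bound concerns equation systems. Eliminating variables by
Proposition~\ref{p:elim} can produce a much larger formula, and we leave
open the optimal size of a single closed formula. Another question is which
specifications do have finite characteristic formulae for inverse forward
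or failure similarity. For states of automata, Lemmas~\ref{l:aut}
and~\ref{l:regular} give a necessary condition: the language
$\{w\mid\val_{\pd q}(w)\ge\frac12\}$ must be regular.

\end{document}
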